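# A short proof of the capacity region of multiplexed streaming erasure codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong, Khisti, Li, Tan, Zhu and Apostolopoulos determined the capacity region for two message streams with decoding delays $T_u$ and $T_v>T_u+B$ over a channel that erases a burst of $B$ packets. We give a short proof that quotes no result from coding theory. Both outer bounds follow from one entropy inequality for a single burst. The whole region is attained with one explicit parity formula, decoded by subtraction. As a separate complement, we show that systematic codes do not attain the region when $T_u+B<T_v<T_u+2B$, which answers a question of the same authors.

## 1. Introduction

### The model and the theorem

All intervals are intervals of integers. We write $x_I=(x_t)_{t\in I}$ and $x_{<t}=x_{[0,t)}$.

Let $\mathbb F$ be a finite field. At each time $t=0,1,2,\dots$ a source produces an urgent packet $u_t\in\mathbb F^{k_u}$ and a less urgent packet $v_t\in\mathbb F^{k_v}$. Put $m_t=(u_t,v_t)$ and $k=k_u+k_v$. An encoder sends a packet $x_t\in\mathbb F^n$, which is an arbitrary function of $m_0,\dots,m_t$. It may be nonlinear and may vary with time.

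The channel erases the packets in one *burst* $[e,e+B)$, where $e\ge0$, and the receiver sees which packets are erased. The encoder is a *code* if, for every burst and every $s\ge 0$:

- $u_s$ is determined by the packets received up to time $s+T_u$;
- $v_s$ is determined by the packets received up to time $s+T_v$.

A pair $(R_v,R_u)\in\mathbb R_{\ge0}^2$ is *achievable* if some code has $k_v/n\ge R_v$ and $k_u/n\ge R_u$. The *capacity region* is the closure of the set of achievable pairs.

**Theorem 1** (Fong et al. [1, Theorem 1]). *Let $T_u\ge B\ge1$ and $T_v>T_u+B$. The capacity region consists of the pairs $(R_v,R_u)\in\mathbb R_{\ge0}^2$ with*
$$
R_v+\frac{T_u+B}{T_u}\,R_u\le1,\qquad R_v+R_u\le\frac{T_v}{T_v+B}.
$$

For $(R_v,R_u)=(k_v/n,k_u/n)$, these two inequalities have the same form:
$$
Bk_u\le T_u(n-k),\qquad Bk\le T_v(n-k). \tag{1}
$$

### Previous work

For one stream with delay $T\ge B$, the capacity is $T/(T+B)$. This is due to Martinian and Sundberg [2] and Martinian and Trott [3]. Hollmann and Tolhuizen [4] showed that the block codes needed in [3] exist over every field.

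Badr et al. [5] introduced the two-stream problem and solved it for $T_v\le T_u+B$. For $T_v\ge T_u+2B$, they attained the region of Theorem 1 and proved it optimal among systematic codes. Yuan, Tan and Huang [6] extended the construction of [1] to channels that also have isolated erasures.

The only complete proof of Theorem 1 that I know is the original one in [1]. It proceeds as follows.

- **Converse.** The sum-rate bound is quoted from [2]. For the other bound, many copies of the code are concatenated and subjected to periodic erasure patterns. A genie supplies arithmetic-coded descriptions of the erased packets, and the resulting bound is averaged over the offsets of the pattern.
- **Achievability.** Two single-stream block codes, built from MDS codes and quoted from earlier work, are superimposed. The result is checked by cases on the position of the burst and converted to a streaming code by a diagonal interleaving lemma. This gives one corner of the region. Two more corners are quoted, and a convexity lemma gives the rest.

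### What is new

The contribution is a simpler proof of Theorem 1 in full.

1. **Both bounds in (1) come from one inequality**, (3) below. It concerns a single burst and needs no concatenation, periodic pattern, genie or source coding. The sum-rate bound is proved rather than quoted.
2. **One parity formula**, (4) below, replaces the MDS codes, the block codes and the interleaving lemma. Its decoder is the same for every position of the burst.
3. **Deleting zero coordinates from one code gives the whole region**, so neither separate corner points nor convexity are needed.

The only facts assumed are the basic properties of entropy. The proof works over any fixed field $\mathbb F$ and also covers $T_v=T_u+B$.

Some ideas are inherited. Adding a delayed copy of one part of a packet to parities of the other part comes from [2, 3]; see also [7]. Superimposing two codes with delays $T_u$ and $T_v-T_u$ is the idea of [1]. The converse in [1] also conditions on the urgent stream and averages over positions.

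Sections 2 and 3 contain the entire proof of Theorem 1. Section 4, which that proof does not use, answers the question in [1, Remark 2].

## 2. The converse

Fix a code. Let all source symbols be independent and uniform, and take entropies to base $|\mathbb F|$. Let
$$
(w,\kappa,L)\quad\text{be either}\quad(u,k_u,T_u)\quad\text{or}\quad(m,k,T_v).
$$
In both cases $w_t$ consists of $\kappa$ source symbols and is decodable with delay $L$. To prove (1), we show that $B\kappa\le L(n-k)$.

Put
$$
f(t)=H(x_{<t}),\qquad g(t)=H(x_{<t},w_{<t}).
$$
Since $m_{<t}$ determines $(x_{<t},w_{<t})$, and $x_{<t}$ determines $m_{<t-T_v}$, we have
$$
k(t-T_v)\le f(t)\le g(t)\le kt.
$$
Hence, for $h\in\{f,g\}$ and fixed $d\ge1$, as $N\to\infty$,
$$
\frac1N\sum_{t=0}^{N-1}\bigl(h(t+d)-h(t)\bigr)=\frac1N\sum_{j=0}^{d-1}\bigl(h(N+j)-h(j)\bigr)\longrightarrow dk. \tag{2}
$$

Now consider the burst $[t,t+B)$. Denote the past, erased and following packets by
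$$
P=x_{<t},\qquad E=x_{[t,t+B)},\qquad F=x_{[t+B,t+B+L)},
$$
and let $W=w_{<t+B}$. The last deadline for $W$ is $t+B+L-1$, so $W$ is a function of $(P,F)$. Therefore
$$
f(t+B+L)-f(t)-Ln\;\le\;H(E\mid P,F)\;\le\;H(E\mid P,W)\;=\;g(t+B)-g(t)-B\kappa. \tag{3}
$$
The first step uses $H(P,F)\le f(t)+Ln$. The last uses $H(P,W)=g(t)+B\kappa$, which holds because $w_{[t,t+B)}$ is independent of $(x_{<t},w_{<t})$.

Average (3) over $t\in[0,N)$ and let $N\to\infty$. By (2),
$$
(B+L)k-Ln\le Bk-B\kappa,
$$
that is, $B\kappa\le L(n-k)$.

So every code satisfies (1). The region in Theorem 1 is closed and is preserved by lowering either rate, so it contains the capacity region. ∎

## 3. Achievability

### 3.1 A parity formula

Let $A$ be an abelian group and let $L\ge B$. Given a stream $w_t\in A^L$, with $w_t=0$ for $t<0$, split each packet as
$$
w_t=(a_t,b_t)\in A^B\times A^{L-B}.
$$
The *parity stream* of $w$ is the sequence $p_t\in A^B$ defined by
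$$
p_t[i]\;=\;a_{t-L}[i]\;+\sum_{\substack{0<\ell<L\\ \ell\equiv i\ (\mathrm{mod}\ B)}}b_{t-\ell}[\ell]. \tag{4}
$$
A coordinate index in square brackets is read modulo the length of its vector: modulo $B$ for $p$ and $a$, and modulo $L-B$ for $b$. If $L=B$, then $b_t$ is empty and the sum is omitted.

**Lemma 2.** *For all $s\ge e\ge0$, the packet $w_s$ is determined by $w_{<e}$ and the pairs $(b_t,p_t)$ with $e+B\le t\le s+L$.*

*Proof.* We first recover the missing vectors $b_j$, $j\in[e,e+B)$. Fix such a $j$. For $t\in[e+B,e+L)$ we have $0<t-j<L$, so $p_t[t-j]$ contains the term $b_j[t-j]$. All its other terms are known:

- The term from $a_{t-L}$ is known because $t-L<e$.
- Each remaining term comes from some $b_{j'}$ with $j'<t$, $j'\ne j$ and $j'\equiv j\pmod B$. Such a $j'$ lies outside $[e,e+B)$.

Subtraction gives $b_j[t-j]$. As $t$ runs through its $L-B$ consecutive values, we obtain every coordinate of $b_j$.

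Now all $b_t$ with $t\le s+L$ are known. Since $s+L\ge e+B$, we also know $p_{s+L}$, and (4) gives $a_s$. ∎

The lemma uses no $a_t$ with $t\ge e$. We can therefore add the parities of a second stream onto those coordinates.

### 3.2 Two streams

Put $D=T_v-T_u\ge B$. Take streams
$$
u_t=(a_t,b_t)\in A^B\times A^{T_u-B},\qquad v_t\in A^D.
$$
Let $p$ be the parity stream of $u$, with $L=T_u$. Let $q$ be the parity stream of $v$, with $L=D$. Send
$$
x_t=(v_t,\ a_t+q_t,\ b_t,\ p_t)\in A^{T_v+B}. \tag{5}
$$

Suppose that the burst is $[e,e+B)$. At each time $t<e$, the receiver reads $v_t$, computes $q_t$ and subtracts it to obtain $u_t$. Thus $u_{<e}$ and $v_{<e}$ are decoded with no delay. For every $s\ge e$:

1. Lemma 2, applied to $u$, gives $u_s$ by time $s+T_u$.
2. Consequently, by time $s+D+T_u=s+T_v$, the receiver knows all $a_t$ with $t\le s+D$. Subtraction gives $q_t$ for $e+B\le t\le s+D$, and these packets also contain $v_t$ uncoded. Lemma 2, applied to $v$, now gives $v_s$.

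So (5) meets both deadlines. With $A=\mathbb F$, it attains the corner point
$$
(R_v,R_u)=\Bigl(\frac{D}{T_v+B},\ \frac{T_u}{T_v+B}\Bigr). \tag{6}
$$

### 3.3 All rate pairs

Take any nonzero rational point $(k_v/n,k_u/n)$ satisfying (1). Scale $k_v,k_u,n$ by a common factor so that
$$
\rho=\max\{k_u/T_u,\ k/T_v\}
$$
is an integer. The definition of $\rho$ and (1) give, respectively,
$$
k_u\le\rho T_u\le k\le\rho T_v\qquad\text{and}\qquad k+\rho B\le n.
$$

Use (5) with $A=\mathbb F^\rho$. At each time, list the $k$ source symbols with the urgent ones first, and pad the list with zeros to length $\rho T_v$. Use the first $\rho T_u$ entries as the $u$-input of (5) and the rest as the $v$-input.

Since $k_u\le\rho T_u$, all urgent symbols lie in the $u$-input, so every deadline is met. Since $\rho T_u\le k$, all the padding lies in the $v$-input. That input appears uncoded in (5), so these known zeros need not be sent. The packet length becomes
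$$
\rho(T_v+B)-(\rho T_v-k)=k+\rho B\le n.
$$
Hence the point is achievable. Such points are dense in the region, which completes the proof of Theorem 1. ∎

## 4. Complement: systematic codes do not suffice

A code is *systematic* if $x_t=(v_t,u_t,z_t)$ with $z_t\in\mathbb F^r$, where $r=n-k$. The code (5) is not systematic, because it sends $a_t+q_t$ in place of $a_t$. Fong et al. [1, Remark 2] asked whether systematic codes attain the capacity region when $B<D<2B$. They do not.

**Proposition 3.** *Let $T_u\ge B$ and $B<D<2B$, where $D=T_v-T_u$. Every systematic code satisfies*
$$
(B+1)k_v\le(D+1)r+3\alpha,\qquad\text{where }\alpha=T_ur-Bk_u. \tag{7}
$$
*Consequently, the corner (6) is not a limit of pairs achievable by systematic codes.*

*Proof.* Take the source symbols independent and uniform. Only times up to $T_v+B$ will matter. For a set $I$ of times, let $H_I$ denote entropy conditioned on all the $u_t$ and on all the $v_t$ with $t\notin I$. Enlarging $I$ cannot decrease $H_I$.

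For a burst $I=[e,e+B)$, put $Z_e=z_{[e+B,e+B+T_u)}$. Given the source packets at times outside $I$, the $T_ur$ symbols of $Z_e$ determine the $Bk_u$ independent symbols of $u_I$. By the chain rule,
$$
H_I(Z_e)\le\alpha. \tag{8}
$$

Let $G=z_{[B+1,T_v]}$ and $J=[1,B)$. We derive three inequalities.

First, the bursts starting at $1$ and at $B$ both contain time $B$. Together, $Z_1$ and $Z_B$ contain $G$, because $T_u\ge B$ and $T_v<T_u+2B$. So (8) gives
$$
H_{\{B\}}(G)\le2\alpha. \tag{9}
$$

Second, for the burst $[0,B)$, the pair $(z_B,G)$ and the source packets outside the burst determine $v_0$. This pair consists of $Z_0$ and $D-B+1$ further packets $z_t$. By the chain rule and (8),
$$
k_v+H_J(G)\le H_{[0,B)}(z_B,G)\le\alpha+(D-B+1)r. \tag{10}
$$

Third, for the burst $[1,B]$, the packets $v_{[1,B]}$ are determined by $G$, the next $B$ packets $z_t$, and the source packets outside the burst. Hence
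$$
Bk_v-Br\le H_{[1,B]}(G)\le H_J(G)+H_{\{B\}}(G). \tag{11}
$$
For the last step, work under the conditioning of $H_{[1,B]}$. There $v_J$ and $v_B$ are independent, so
$$
H(G)-H(G\mid v_B)=I(G;v_B)\le I(G;v_B\mid v_J)\le H(G\mid v_J).
$$

Adding (9), (10) and (11) gives (7).

After division by $n$, (7) is a linear inequality in $(R_v,R_u)$, with $r/n=1-R_v-R_u$. It is preserved by lowering either rate and by taking limits. At the corner (6), the triple $(k_v,k_u,r)$ is proportional to $(D,T_u,B)$, so $\alpha=0$. Then (7) reads $(B+1)D\le(D+1)B$, that is, $D\le B$. This contradicts $D>B$. ∎
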